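\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\B}{\mathbf B}
\newcommand{\EE}{\mathsf E}
\newcommand{\F}{\mathscr F}
\newcommand{\SSS}{\mathscr S}
\newcommand{\VV}{\mathscr V}

\title[Coulomb interacting Brownian motions without strong solutions]
{Non-existence of strong solutions for Coulomb interacting Brownian motions at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
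We consider infinitely many Brownian particles in the plane with logarithmic repulsion, in equilibrium at inverse temperature $\beta$. The noise of each particle enters through a rotation $\sigma(x)$, which does not affect the generator. We construct such a $\sigma$, of class $C^1_b$ and arbitrarily close to the identity, for which the infinite-dimensional stochastic differential equation (ISDE) has no strong equilibrium solution when $\beta$ is small. Given the initial positions and all the Brownian motions, the law of the solution on any initial time interval has no atoms.

This disproves, in its stated generality, the theorem of Osada and Osada on strong existence and pathwise uniqueness for Coulomb ISDEs. The additional randomness comes from spatial infinity. It is carried by the Coulomb field and amplified by close encounters of two particles. The main tool is the conformal martingale structure of the difference of two electric fields.
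\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Coulomb random point fields; infinite-dimensional stochastic differential equations; strong solutions; pathwise uniqueness; conformal martingales

\section{Introduction}

This paper asks whether an infinite system of Brownian charges is determined by its initial positions and by the Brownian motions that drive it. In the plane the system is
\begin{equation}\label{ISDE}
dX^i_t=\sigma(X^i_t)\,dB^i_t+\frac\beta2\sum_{j\ne i}\frac{X^i_t-X^j_t}{|X^i_t-X^j_t|^2}\,dt,\qquad i\in\mathbb N ,
\end{equation}
where the sum converges conditionally. We take $\sigma$ with values in the rotations. Then the processes $W^i=\int\sigma(X^i)\,dB^i$ are independent Brownian motions, so $\X=(X^i)$ is the usual reversible Coulomb interacting Brownian motion. The choice of $\sigma$ affects only the relation between $\X$ and $\B=(B^i)$.

For finitely many particles and $\sigma\in C^1_b$, the coefficients are locally Lipschitz away from collisions, and collisions do not occur. Hence the solution is strong and pathwise unique. The principal theorem of Osada and Osada \cite[Theorem 2.3]{OO} asserts the same for the infinite system, for every $\beta>0$ and every such $\sigma$.

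We prove that this assertion is false. For an explicit $\sigma\in C^1_b$ and all small $\beta>0$, \textbf{no equilibrium solution of \eqref{ISDE} is strong} (Theorem \ref{main}). Two solutions with the same starting point and the same noise can separate instantly.

The mechanism is as follows. Suppose that two solutions differ at one particle. Since $\sigma$ is not constant, the noise creates a net dipole in their difference. This displaces a particle at distance $D$ by about $D^{-2}$. An encounter of two particles multiplies a small error by a random factor. For small $\beta$, this factor exceeds $M$ with probability at least of order $M^{-4/5}$. Since
\[
\sum_{x\in\mathbb Z^2\setminus\{0\}}\big(|x|^{-2}\big)^{4/5}=\infty ,
\]
one error should produce many errors of the same size in a short time. Thus an error at a great distance should reach the origin in a time that does not depend on that distance. The work lies in showing that the errors of the other particles cannot cancel this growth.

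Our result has definite limits. The range of $\beta$ is very small, and we have not optimized it. Our $\sigma$ is $C^1$ but no smoother. We prove nothing for constant $\sigma$, for the Ginibre value $\beta=2$, or in dimensions $d\ge3$.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{s:setup} contains the main theorem and a discussion of related work. Sections \ref{s:static} and \ref{s:path} give estimates for the equilibrium measure and for a single solution. Section \ref{s:nd} shows that an error always generates noise. Section \ref{s:eq} derives the equations for the errors near an isolated pair, and Section \ref{s:growth} proves that errors grow. Section \ref{s:proof} completes the proof. The Appendix contains two facts on martingales.

\section{Setup and main theorem}\label{s:setup}

\subsection{Coulomb random point fields and equilibrium solutions}
We identify $\mathbb R^2$ with $\C$, so that $x/|x|^2=1/\bar x$, and put $a=\beta/2$. Let $\mu^N$ be the random point field (RPF) with labeled density proportional to
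\[
\prod_{i<j}|x^i-x^j|^\beta\exp\Big(-\frac{\beta\pi}2\sum_{i=1}^N|x^i|^2\Big).
\]
Let $\mu$ be any weak limit point of $\{\mu^N\}$. Fix a smooth non-increasing $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a configuration $\{x^i\}$, set
\begin{equation}\label{force}
F^i=\lim_{R=2^n\to\infty}\ \sum_{j\ne i}\frac{\chi(|x^i-x^j|/R)}{\overline{x^i-x^j}} .
\end{equation}
By Lemma \ref{l:field}, the limit exists $\mu$-a.s., and $\beta F^i$ is the logarithmic derivative of $\mu$. We read the drift in \eqref{ISDE} as $aF^i$. Thus \eqref{ISDE} is exactly the ISDE of \cite[Theorems 2.2 and 2.3]{OO} with identity diffusion matrix.

\begin{definition}
An \emph{equilibrium solution} is a weak solution $(\X,\B)$ of \eqref{ISDE}, on a space with filtration $\{\F_t\}$, with the following properties. The particles do not collide. Only finitely many of them visit a bounded set in a bounded time. The configuration $\sum_i\delta_{X^i_t}$ has law $\mu$ for each $t$.
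\end{definition}

Equilibrium solutions exist by \cite[Theorem 2.2]{OO}. That theorem is proved by Dirichlet forms and does not use uniqueness.

\subsection{The coefficient}
Let $r_j=2^{-j^4}$ and $c_j=2^{-j^2}$. Let $\lambda_0=1$, and $\lambda_k=k+1+2^{-k}$ for $k\ge1$. With $n=2j^4$, define
\[
f_j(t)=r_j\sin\frac t{r_j}\quad(j\text{ even}),\qquad
f_j(t)=\frac{r_j}{n^3}\sum_{k=0}^n\sin\frac{\lambda_kt}{r_j}\quad(j\text{ odd}).
\]
Fix $j_0\ge3$ and set
\begin{equation}\label{sigma}
\sigma(x)=e^{\mathrm i\theta(x)},\qquad
\theta(x)=\sum_{j\ge j_0}c_j\{f_j(\operatorname{Re}x)+f_j(\operatorname{Im}x)\}.
\end{equation}
Since $|f_j'|\le1$, we have $\sigma\in C^1_b$ and $|\theta|,|\nabla\theta|\le1/10$. Moreover, $\sigma\to1$ in $C^1_b$ as $j_0\to\infty$. The odd terms are used in Section \ref{s:nd}, and the even terms in Section \ref{s:growth}.

\subsection{Non-existence of strong solutions: Theorem \ref{main}}

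\begin{theorem}\label{main}
There is a $\beta_0>0$ such that the following holds for $0<\beta<\beta_0$. Let $\mu$ be as above, let $\sigma$ be given by \eqref{sigma}, and let $(\X,\B)$ be any equilibrium solution. Then, for each $t>0$, the conditional law of $\X|_{[0,t]}$ given $(\X_0,\B)$ almost surely has no atoms.
\end{theorem}

\begin{corollary}\label{cor}
Let $\beta$, $\mu$, and $\sigma$ be as in Theorem \ref{main}.

\noindent{\rm(i)} No equilibrium solution is strong, even on a set of starting points of positive measure.

\noindent{\rm(ii)} There are two equilibrium solutions on one filtered space, with the same law, the same starting point, and the same Brownian motions, that a.s.\ differ on every interval $[0,t]$.

\noindent{\rm(iii)} Theorem 2.3 of \cite{OO} does not hold for $d=2$ and this $\sigma$.
\end{corollary}

\begin{proof}
Part (i) is immediate. For (ii), take two copies of $\X$ that are conditionally independent given $(\X_0,\B)$, as in the Yamada--Watanabe construction.

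For (iii), the quadratic potential satisfies (A1)--(A3) of \cite{OO} by \cite[Example 3.1]{OO}, and $\sigma$ is an admissible coefficient there. Theorem 2.3 of \cite{OO} asserts that there is a strong solution, satisfying the conditions (SIN) and (NBJ) of that paper, whose unlabeled process preserves each tail component of $\mu$. Started from $\mu$, it would be a strong equilibrium solution.
\end{proof}

\begin{remark}
In \cite[Section 10]{OO}, strong uniqueness is deduced from the tail theorem of Osada and Tanemura \cite[Theorem 3.1]{OT}. By Corollary \ref{cor}, that deduction is not valid in the generality claimed. The difficulty appears to be the one familiar from Tsirelson's example \cite{Tsi}: a trivial tail $\sigma$-field need not remain trivial after conditioning on the noise. We do not use this remark below.
\end{remark}

\subsection{Related works and positioning}\

\smallskip\noindent\textbf{Interacting Brownian motions.}
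Strong solutions for smooth finite-range potentials go back to Lang \cite{La} and Fritz \cite{Fr}. For logarithmic interaction on the line, the order of the particles permits direct proofs; see Tsai \cite{Tsa} and Assiotis--Li \cite{AL}. In the plane, the statements of strong uniqueness known to us are those of \cite{OT,OO}. We know of no earlier counterexample in the literature.

\smallskip\noindent\textbf{Coulomb RPFs.}
We rely on estimates of Armstrong--Serfaty \cite{AS} and Thoma \cite{Th}. The existence of the infinite-volume field is close to a result of Lebl\'e \cite{Le}. Boursier--Lebl\'e \cite{BL} proved exponential decay of correlations for $\beta\le2$. Our phenomenon therefore occurs in the fluid regime.

\smallskip\noindent\textbf{Equations without strong solutions.}
Finite-dimensional examples use path-dependent or irregular coefficients \cite{Tsi,LR,HR,LZ}. The example of Luo--Zhao \cite{LZ}, like ours, rests on a Lyapunov computation in logarithmic time. In our case every finite system is well posed. The idea of errors crossing infinitely many scales in a finite time is due to Lorenz \cite{Lo}.

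\smallskip\noindent\textbf{Techniques.}
We use moment Lyapunov exponents as in \cite{BS}, and the stress tensor identity for Coulomb forces as in \cite{Se}. The comparison of drift with quadratic variation is in the spirit of Norris's lemma \cite{No}. The use of a moment of order less than one was suggested by \cite{AM}.

\smallskip\noindent\textbf{Sketch of the proof strategy.}
We compare two solutions that share the noise of all particles starting in a large disc. We observe their difference at many isolated pairs, which we call stations. At a station, the difference of the two fields is a conformal martingale plus a drift, and the drift is small compared with the square root of the quadratic variation. The logarithm of the modulus of a conformal martingale is a local submartingale. Hence an error, once present, survives with probability bounded below, whatever the other particles do. The pair then comes very close and amplifies the error. It can be prevented from doing so only by a much larger error nearby. In both cases the sum of the $9/10$-th powers of the errors increases. An induction over scales gives a lower bound that does not depend on the disc.

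\section{Estimates for the Coulomb RPF}\label{s:static}

Throughout, $\tau>0$ is a small parameter and $\beta\le1/2$. Constants $c,C$ may depend on $\beta$. We set
\begin{equation}\label{par}
K=\tau^{-1/1000},\qquad s=\tau^{-10^5},\qquad r=r_j ,
\end{equation}
where $j$ is the least even integer with $r_j\le\tau^{100}$. Thus $r=\tau^{100+o(1)}$ and $c_j=\tau^{o(1)}$.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\tau^A)$ for every $A$. We write $x\prec y$ if, for each $\epsilon>0$, $|x|\le\tau^{-\epsilon}y$ w.o.p. We fix an exponent $A_0$ much larger than all numerical exponents below. Terms of size $O(\tau^{A_0})$ are called \emph{negligible} and are omitted from the estimates. Statements about all points or particles refer to a disc whose radius is any fixed power of $1/\tau$. All bounds are uniform over equilibrium solutions and over the couplings of Section \ref{s:nd}.

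\subsection{The electric field}
Let $\varphi$ be a smooth radial probability density supported in $B(0,1/2)$. Under $\mu^N$, define
\[
\EE=\varphi*\Big(\sum_l1/\overline{(\,\cdot-x^l)}-\pi\,\cdot\Big).
\]
This is a gradient field, and $\operatorname{div}\EE=2\pi(\sum_l\varphi(\cdot-x^l)-1)$. We use two known results.

\smallskip\noindent\textbf{(F1)} \cite[Theorem 2]{Th}. For each $k$, the $k$-point correlation function of $\mu^N$ is bounded uniformly in $N$.

\smallskip\noindent\textbf{(F2)} \cite[Theorem 1]{AS}. There are $c,C>0$ such that, for each square $Q$ of side at least $C$ and all large $N$,
\[
E^{\mu^N}\exp\Big(c\sum_{x\in Q\cap\mathbb Z^2}\sup_{B(x,1)}|\EE|^2\Big)\le e^{C|Q|}.
\]
The theorem in \cite{AS} is stated for the local energy and the number of points. These control the $L^2$-norm of the truncated field, and the form above follows by mollification and Gauss's law. The background density used in \cite{AS} is radial here and tends to $1$ on bounded sets.

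By Gauss's law, the number of points in a unit disc is at most $C(1+\sup|\EE|)$, with the supremum taken over a slightly larger disc. Derivatives of $\EE$ obey the same bounds as $\EE$ by elliptic regularity.

By Newton's theorem, the force on $x^l$ is $F^l=\sum_{k\ne l}\mathsf k(x^l-x^k)+\EE*\varphi(x^l)$. Here $\mathsf k$ is supported in $B(0,1)$ and equals $1/\bar x$ plus a smooth odd function. Since $\EE\operatorname{div}\EE=\operatorname{div}(\EE\otimes\EE-\frac12|\EE|^2I)$, every smooth compactly supported vector field $\Psi$ satisfies
\begin{align}\label{stress}
\sum_l\Psi(x^l)\cdot F^l&=\int\Psi\cdot\EE-\frac1{2\pi}\int\nabla\Psi:\Big(\EE\otimes\EE-\frac12|\EE|^2I\Big)\\
&\quad+\sum_l\int(\Psi(x^l)-\Psi(y))\cdot\EE(y)\,\varphi(y-x^l)\,dy\notag\\
&\quad+\frac12\sum_{k\ne l}(\Psi(x^l)-\Psi(x^k))\cdot\mathsf k(x^l-x^k).\notag
\end{align}
Let $\omega_R$ be the radial probability density that gives mass $\chi(\rho/R)$ to $\{|x|>\rho\}$. Then $\EE(x)-\EE*\omega_R(x)$ is a linear statistic with a smooth compactly supported test function.

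\begin{lemma}\label{l:field}
Under $\mu$, these linear statistics converge as $R=2^n\to\infty$. We denote the limit by $\EE$. The limit \eqref{force} exists, \eqref{stress} holds, and $\beta F$ is the logarithmic derivative of $\mu$. Uniformly in $x$, and in every $L^k(\mu)$, the suprema over $B(x,1)$ of $\EE$ and its derivatives are bounded, and the truncation errors in $\EE$ and in \eqref{force} are $O(R^{-1/2})$.
\end{lemma}

\begin{proof}
We first work under $\mu^N$. Let $\Psi=\omega_R(\cdot-x)e$, where $e$ is a unit vector. Let $G$ be the left-hand side of \eqref{stress}, and let $\partial=\sum_l\Psi(x^l)\cdot\nabla_l$. Integration by parts gives
\[
\beta E[G^{2k}]=-E\Big[(2k-1)G^{2k-2}\,\partial G+G^{2k-1}\sum_l\operatorname{div}\Psi(x^l)\Big].
\]
The following bounds hold in every $L^k$ by (F1) and (F2). The last sum is $O(R^{-1})$. We have
\[
|\partial\EE(y)|\le C\sum_l|\Psi(x^l)|(1+|y-x^l|)^{-2}=O(R^{-2}\log R).
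\]
Differentiating the right-hand side of \eqref{stress}, we obtain $\partial G=O(R^{-2}\log R)$. By H\"older's inequality, $G=O(R^{-1}\log R)$. The last three terms of \eqref{stress} are $O(R^{-1})$. Hence $\EE*\omega_R(x)=O(R^{-1/2})$. Its gradient is $O(R^{-1})$ by (F2). The truncation error in $F^l$ equals $\EE*\omega_R(x^l)+O(R^{-1})$.

The difference of two successive dyadic truncations is a linear statistic. Its moment bounds therefore pass to $\mu$, and they are summable. This gives the convergence and the bounds under $\mu$. The limit field is a gradient with the same divergence, so \eqref{stress} holds. Finally, the integration by parts formula for $\mu^N$ passes to the limit, because the truncation error is small uniformly in $N$.
\end{proof}

\subsection{Stations}
From (F1), the number $n(D,d)$ of pairs at distance at most $d\le1$ in a disc of radius $D$ satisfies
\begin{equation}\label{pairs}
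n(D,d)\prec1+D^2d^2 .
\end{equation}
Indeed, in its $k$-th moment each connected group of points contributes at most $C_kD^2d^2$.

A particle is \emph{crowded} if another particle lies within distance $\tau^{1/3}$ of it. A \emph{station} is a pair of particles at distance at most $\sqrt\tau$, with no third particle within distance $K^{-1/10}$ and no other crowded particle within distance $\tau^{-1/6}$.

\begin{lemma}\label{l:stations}
Under $\mu$, a square $Q$ of side $\tau^{-2}$ contains a station w.o.p.
\end{lemma}

\begin{proof}
It suffices to prove this under $\mu^N$ for large $N$. By (F2), the sum appearing there is at most $C|Q|$ w.o.p. By Gauss's law, the concentric square of half the side then contains at least $c|Q|$ particles. Let $L$ be a large constant. For at least half of these particles $y$, we have $|\EE|\le L^4$ on $B(y,2L)$, and there is another particle $x$ in $B(y,L)$. Here we used the Cauchy--Schwarz inequality to count the particles near points where $|\EE|>L^4$.

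Fix a small $\epsilon>0$. By \eqref{pairs}, w.o.p.\ only $o(|Q|)$ particles have a neighbor within $\tau^\epsilon$ or a crowded particle within $2\tau^{-1/6}$. Discard these. We can then select $\lfloor\tau^{-3}\rfloor$ couples $(x,y)$ as above, at mutual distances at least $\tau^{-1/5}$. Let $\mathscr A$ be the event that such couples exist and that $Q$ contains no station.

On $\mathscr A$, choose $k$ of the couples and move each $x$ into the annulus $\sqrt\tau/2\le|\cdot-y|\le\sqrt\tau$. The mollified potential changes by a bounded amount. Removing the singular part of the potential at the old position only increases the weight. At the new position, the singular part contributes a factor at least $c\tau^{\beta/2+C(L)\epsilon}$. Thus the density is multiplied by at least $c_k\tau^{k/2}$, if $\epsilon$ is small. The new configuration has exactly $k$ stations in $Q$. It determines the old one up to $2^k$ choices and $k$ positions in discs of radius $L$. Integrating, we obtain
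\[
c_k\binom{\lfloor\tau^{-3}\rfloor}k\tau^{3k/2}\mu^N(\mathscr A)\le C_k .
\]
Since $k$ is arbitrary, the claim follows. A similar creation of close pairs is used in \cite{Th}.
\end{proof}

\section{Estimates for a single solution}\label{s:path}

For an equilibrium solution, let $\kappa^l(\X)=1+\sum_{k\ne l}|X^l-X^k|^{-1}1_{\{|X^l-X^k|\le2\}}$.

\begin{lemma}\label{l:path}
The following hold uniformly in the particles, the points, and $t,t'\in[0,1]$.

\noindent{\rm(i)} $|X^l_t-X^l_{t'}|\prec|t-t'|^{1/2}$.

\noindent{\rm(ii)} The number of particles in a unit disc, the field $\EE$, and its derivatives are $\prec1$. In particular $F^l\prec\kappa^l$. For $R\ge1/\tau$, the truncation errors in Lemma \ref{l:field} are $\prec R^{-1/3}$.

\noindent{\rm(iii)} $\int_I(\kappa^l)^2dt\prec1$ for each interval $I$ of length at most $\sqrt\tau$.
\end{lemma}

\begin{proof}
(i) Fix $\epsilon>0$, a radius $\rho\le\tau^\epsilon$, and a time interval of length $\tau^\epsilon\rho^2$. Consider $\tau^{-\epsilon}$ consecutive annuli of width $\rho$ around a fixed point. By (F1), w.o.p.\ one of them is empty at the initial time. For each annulus take a smooth $f\ge0$ supported in it and equal to $1$ on its middle circle. By \eqref{stress} and stationarity, the drift of $\sum_lf(X^l)$ and the rate of its quadratic variation are $O(\rho^{-2})$ in every $L^k$. By the Burkholder--Davis--Gundy inequality, w.o.p.\ this sum changes by less than $1$ during the interval. Hence no particle crosses the empty annulus. A union bound over dyadic $\rho$ and over fine grids in space and time proves (i).

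(ii) At the times of a polynomially fine grid, the bounds follow from (F1) and Lemma \ref{l:field}. By (i) they extend to all times. For the truncation errors, apply this to each dyadic difference, with $\tau$ replaced by the inverse of its scale, and sum.

(iii) We may assume that $I$ belongs to a fixed grid. At its left endpoint, link particles at distance at most $\tau^{1/5}$, and let $\mathcal C$ be the component of $l$. It has $\prec1$ members. By (i) it stays at distance at least $\tau^{1/5}/2$ from all other particles. Let $F^i_{\mathcal C}$ be the force on $i\in\mathcal C$ from the rest of $\mathcal C$, and let $\mathcal Q=\int_I\sum_{i\in\mathcal C}|F^i_{\mathcal C}|^2dt$. We have $\int_I|F^i-F^i_{\mathcal C}|^2dt\prec1$.

Apply It\^o's formula to $\sum_{i<k}\log|X^i-X^k|$, with the sum over $\mathcal C$. This function stays negative, and its initial value is $\prec1$ by (F1). Its drift integrates to at least $a\mathcal Q/2$ minus a term $\prec1$. Its martingale part has quadratic variation $\mathcal Q$, so it is at least $-a\mathcal Q/4-\tau^{-\epsilon}$ w.o.p. Hence $\mathcal Q\prec1$. Finally,
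\[
\sum_i|F^i_{\mathcal C}|^2\ge\sum_{i\ne k}|X^i-X^k|^{-2},
\]
because the cross terms of each triple add up to a positive multiple of the inverse square of its circumradius \cite{Me}.
\end{proof}

\section{Couplings and non-degeneracy of the noise}\label{s:nd}

Fix an equilibrium solution and a radius $R_0\ge4s$. Call a label $l$ \emph{shared} if $|X^l_0|\le R_0$. Let $(\X,\B)$ and $(\Y,\B')$ be copies of the solution that are conditionally independent given $\X_0$ and the Brownian motions with shared labels. As in the Yamada--Watanabe construction, both are solutions for the joint filtration, which we again denote by $\{\F_t\}$. In this filtration, all the $B^l$ and the unshared $B'^{\,l}$ are independent Brownian motions.

Let $\xi^l=X^l-Y^l$. For a shared label put
\[
g^l=1-\sigma(Y^l)/\sigma(X^l),\qquad e^l=|\xi^l|\wedge\tau^{1/3}.
\]
Then $|g^l|\le|\xi^l|$ and
\[
d\xi^l=g^l\,dW^l+a\{F^l(\X)-F^l(\Y)\}\,dt .
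\]
For an unshared label put $g^l=1$ and $e^l=\tau^{1/3}$. In either case $\xi^l\prec\tau^{-1/3}e^l$.

The coefficient $g^l$ may vanish when $\xi^l\neq0$. We show that it cannot stay small.

\begin{lemma}\label{l:osc}
As $\rho\to0$, the oscillation of $x\mapsto\theta(x)-\theta(x-e)$ on any disc of radius $\rho$ is at least $\rho^{1+o(1)}$, uniformly for $\rho\le|e|\le1/\rho$.
\end{lemma}

\begin{proof}
In this proof, let $j$ be the least odd integer with $20r_j\le\rho$, and let $n=2j^4$. Then $r_j=\rho^{1+o(1)}$. By symmetry, assume that $b=\operatorname{Re}e$ satisfies $|b|\ge|e|/2$. Choose $1\le k\le n$ with $2^{-k}|b|/r_j\in[1/2,1]$. If $b/r_j$ is within $1/(10n)$ of $2\pi\mathbb Z$, then $\lambda_kb/r_j$ is at distance at least $1/4$ from $2\pi\mathbb Z$. Hence the trigonometric sum $f_j(t)-f_j(t-b)$ has a coefficient of modulus at least $cr_jn^{-4}$.

Its frequencies are $1/(2r_j)$-separated. By Ingham's inequality \cite{In}, its second derivative has modulus at least $cn^{-4}/r_j$ somewhere in each interval of length $20r_j$. Its third derivative is $O(n/r_j^2)$. The terms of $\theta$ with smaller index have second derivative $O(1/r_{j-1})=o(c_jn^{-4}/r_j)$. Thus the sum up to index $j$ has second derivative of modulus at least $c\,c_jn^{-4}/r_j$ on an interval of length $cr_jn^{-5}$. Its oscillation is at least $c\,c_jn^{-14}r_j$. The remaining terms are $O(r_{j+1})$, which is much smaller.
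\end{proof}

\begin{lemma}\label{l:nd}
Let $M=\tau^{-\epsilon}$ with $\epsilon>0$ small. The following holds w.o.p. Let $l$ be shared, let $\tau^{A_0}\le e\le\tau^{1/3}$, and let $J$ be an interval of length $e^2/M$ on which $|\xi^l|\ge e/2$. Then, for each constant $|\lambda|\le\tau^{1/5}$, we have $|g^l-\lambda|\ge eM^{-10}$ on a subinterval of $J$ of length $e^2M^{-21}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:path} (i), it suffices to find one time at which $|g^l-\lambda|\ge eM^{-9}$. We may therefore assume $|g^l|\le\tau^{1/10}$ on $J$. The interval $J$ contains about $M^{10}$ dyadic intervals of length $\ell\asymp e^2M^{-11}$. By Lemma \ref{l:path} (iii), on one of them $\int(|F^l(\X)|^2+|F^l(\Y)|^2)\,dt\le M^{-9}$. On this interval, both $\xi^l$ and $X^l-W^l$ vary by at most $\sqrt\ell M^{-4}$.

Consider any dyadic interval of length $\ell$, and freeze $\xi^l$ and $X^l-W^l$ at its left endpoint. Let $\rho=\sqrt\ell/M$. Lemma \ref{l:osc} gives two discs of radius $\rho/M$, within $2\rho$ of any point, on which the values of $\theta(\cdot)-\theta(\cdot-\xi^l)$ differ by at least $\rho/M$. A Brownian motion visits both within time $\rho^2$ with probability at least $c/\log^2M$. There are $M^2$ successive trials, so one succeeds w.o.p. On the interval chosen above, the oscillation of $g^l$ is then at least $c\sqrt\ell M^{-2}\ge2eM^{-9}$.
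\end{proof}

Now fix an interval $I'\subset[0,1]$ of length $\sqrt\tau$, and let $x^l$ be the position of $X^l$ at its left endpoint. Call $l$ \emph{near} if $|x^l|\le2s$, and \emph{far} otherwise. Near labels are shared w.o.p. Until the end of Section \ref{s:growth}, sums over labels are restricted to a disc whose radius is a large power of $1/\tau$. The omitted parts of all convergent sums are negligible.

A time $t_0\in\tau\mathbb Z$ is \emph{good} if, at some time in $[t_0-\tau,t_0]\cap I'$,
\begin{equation}\label{good}
\sum_{l\text{ far}}|x^l|^{-4}(e^l-K^2\sqrt\tau)_+^2\le K\sum_{l\text{ far}}|x^l|^{-4}(|g^l|-K\sqrt\tau)_+^2 .
\end{equation}
This is an $\F_{t_0}$-measurable condition.

\begin{lemma}\label{l:good}
W.o.p., each subinterval of $I'$ of length $2\tau^{2/3}$ contains a good time.
\end{lemma}

\begin{proof}
Take an interval of length $\tau^{2/3}$. For each dyadic level $e$ between $K^2\sqrt\tau/2$ and $\tau^{1/3}$, divide it into intervals of length about $e^2/M$. If $|\xi^l|$ reaches $e$ on one of them, it stays above $e/2$ there by Lemma \ref{l:path} (i). Lemma \ref{l:nd} then gives
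\[
\int(e^l-K^2\sqrt\tau)_+^2\,dt\prec\int(|g^l|-K\sqrt\tau)_+^2\,dt .
\]
For unshared labels this is trivial. Summing over $l$, we see that \eqref{good} holds at some time.
\end{proof}

\section{The equations at a station}\label{s:eq}

In this section and the next, $t_0$ is a good time and $H=[t_0,t_0+K\tau]\subset I'$. Let
\[
\SSS=\{|\xi^l_t|\ge r^3\text{ for some near label }l\text{ and some }t\in H\}.
\]
Our goal is a lower bound for the probability of $\SSS$. \emph{All pathwise estimates below are asserted w.o.p.\ on the complement of $\SSS$.}

Fix a station of $\X_{t_0}$ in $B(0,s)$, and call its particles $1$ and $2$. By Lemma \ref{l:path} (i), the other particles of both systems stay at distance at least $K^{-1/10}/2$ from it during $H$. Set
\[
m=\frac{X^1+X^2}2,\quad z=\frac{X^1-X^2}{\sqrt2},\quad W=\frac{W^1-W^2}{\sqrt2},\quad
\zeta=\frac{\xi^1+\xi^2}2,\quad\eta=\frac{\xi^1-\xi^2}{\sqrt2},
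\]
and $\xi_*=|\zeta|+|\eta|$. Let $k(x)=\chi(|x|/R)/x$, where $R$ is a power of $1/\tau$ so large that the truncation errors are negligible. The conjugate of the difference of the two external fields is
\[
h=\sum_{l\ne1,2}\{k(m-X^l)-k(m-Y^l)\}.
\]
With $D_l=1+|X^l-m|$ and $\kappa^l=\kappa^l(\X)+\kappa^l(\Y)$, define
\[
v^2=\sum_{l\ne1,2}\frac{(e^l)^2}{D_l^4},\qquad
\gamma^2=\tau^{-2/3}+\sum_{l\ne1,2}\frac{(\kappa^l+\tau^{-1/3})^2}{D_l^2},\qquad
V(t)^2=\int_{t_0}^t\sum_l\frac{(e^l)^2}{D_l^4}\,dt' .
\]
The last sum includes $l=1,2$.

A particle whose nearest neighbor at time $t_0$ is at distance at least $\tau^{1/3}/2$ in both systems has $\kappa^l\prec\tau^{-1/3}$ on $H$. All other particles $l\ne1,2$ have $D_l\ge\tau^{-1/6}/2$. By \eqref{pairs}, the sum of $D_l^{-2}$ over them is $\prec\tau^{1/3}$. Hence Lemma \ref{l:path} (iii) gives
\begin{equation}\label{gamma}
\int_H\gamma^2\,dt\prec K\tau^{1/3}.
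\end{equation}

\begin{lemma}\label{l:eq}
On $H$ we have
\begin{align}
dz&=dW+\{a/\bar z+O(K|z|)\}\,dt,\label{z}\\
d\zeta&=\tfrac12(g^1dW^1+g^2dW^2)+\{a\bar h+O(K\xi_*+K|z|^2\gamma v)\}\,dt,\label{zeta}\\
dh&=dN+O\big(K(|h|+\xi_*+\gamma v)\big)\,dt.\label{h}
\end{align}
As long as $|z|\ge K^{-1/4}r$, we also have
\begin{equation}\label{eta}
d\eta=\tfrac1{\sqrt2}(g^1dW^1-g^2dW^2)+\big\{-a\bar\eta/\bar z^2+O\big(K|\eta|+K|z|(|\zeta|+\tau^{-1/3}v)\big)\big\}\,dt .
\end{equation}
Here $N$ is a conformal local martingale, driven by Brownian motions independent of $W$, and $d\langle N\rangle\le K^2\tau^{-2/3}v^2\,dt$. For a shared $l\ne1,2$, the coefficient of $dW^l$ in $dN$ is
\begin{equation}\label{coef}
\frac{g^l-\lambda^l}{(m-Y^l)^2},\qquad\lambda^l=1-\Big(\frac{m-Y^l}{m-X^l}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the field of the particles $l\ne1,2$ near $m$. In each system its first three derivatives are $O(K)$. The first two derivatives of the difference of the two fields are $\prec K^{1/2}\sum_{l\ne1,2}|\xi^l|D_l^{-3}$. By the Cauchy--Schwarz inequality,
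\begin{equation}\label{CS}
\sum_{l\ne1,2}|\xi^l|D_l^{-3}\prec\tau^{-1/3}v,\qquad
\sum_{l\ne1,2}\big(|\xi^l|\kappa^l\wedge1\big)D_l^{-3}\le\gamma v .
\end{equation}
Taylor expansion about $m$ gives \eqref{z}, \eqref{zeta}, and \eqref{eta}. In \eqref{zeta}, the mutual force of the pair and the term linear in $z$ cancel. In \eqref{eta}, the linearization error is $O(|\eta|^2/|z|^3)=O(K|\eta|)$, because $|\eta|\le2r^3$.

We apply It\^o's formula to $h$. The kernel $k$ is holomorphic for $0<|x|<R$, and the region $|x|\ge R$ gives negligible martingale and second-order terms. So $N$ is a sum of integrals of complex coefficients against the Brownian motions of the particles $l\ne1,2$ and against $W^1+W^2$. This gives \eqref{coef} and, with \eqref{CS}, the bound on $\langle N\rangle$. The drift of $m$ contributes $O(K\gamma v)$.

Let $f(y)$ be $k(m-y)$ times a smooth radial cutoff that vanishes near the pair and equals $1$ near all other particles. The remaining drift is $a\sum_l\nabla f(X^l)\cdot F^l(\X)$ minus the same expression for $\Y$. We use \eqref{stress} with $\Psi=\nabla f$. Since $\int f=0$, the first term there is $-2\pi\sum_l(f*\varphi)(X^l)$. By the mean value property, its difference between the two systems is $-2\pi h+O(K(\xi_*+v))$.

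For the other terms, put $D_y=1+|y-m|$, so that $|\nabla\Psi(y)|\le CK^{3/10}D_y^{-3}$. Let $\delta\EE$ be the difference of the two mollified fields. Then $|\delta\EE(m)|\le|h|+K^{1/2}(\xi_*+v)$. Moreover,
\[
\delta\EE(y)-\delta\EE(m)\prec\sum_l|\xi^l|\,\Xi_l(y),\qquad
\Xi_l(y)=\begin{cases}D_yD_l^{-3},&D_y\le D_l/2,\\(1+|y-X^l|)^{-2}+D_l^{-2},&D_y>D_l/2.\end{cases}
\]
We have $\int D_y^{-3}\,\Xi_l(y)\,dy\prec D_l^{-3}$. As both fields are $\prec1$, \eqref{CS} shows that the differences of the second and third terms of \eqref{stress} are $O(K(|h|+\xi_*+\gamma v))$.

In the last term of \eqref{stress}, the summand is $O(K^{1/2}D_l^{-3})$, and its gradient is $O(K^{1/2}D_l^{-3}/|x^l-x^k|)$. The difference of this term is therefore controlled by $\xi_*$ and the second sum in \eqref{CS}. This proves \eqref{h}.
\end{proof}

The next lemma says that the noise in \eqref{h} dominates the drift.

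\begin{lemma}\label{l:dom}
Let $[t,T]\subset H$ have length at least $K^{-3}\tau$. Let $w\equiv1$ or $w=T+r^2-\cdot\,$. With all integrals over $[t,T]$,
\begin{equation}\label{dom}
\int w^2v^2\le K^{10}\int w^2d\langle N\rangle,\qquad
K\int w\gamma v\le\tau^{1/7}\Big(\int w^2d\langle N\rangle\Big)^{1/2},
\end{equation}
and $\int\xi_*^2\prec\int(|g^1|^2+|g^2|^2)$.
\end{lemma}

\begin{proof}
Let $\hat e=K^{-2}\sqrt\tau$. We have $e^l\le2K^4(e^l\wedge\hat e)+(e^l-2K^2\sqrt\tau)_+$.

The second part vanishes for near labels. For shared far labels $\lambda^l\prec1/s$. During $[t_0-\tau,t_0+K\tau]$, the quantities $e^l$ and $g^l$ vary by at most $K\sqrt\tau/2$. Hence \eqref{good} and \eqref{coef} give
\[
\sum_lD_l^{-4}(e^l-2K^2\sqrt\tau)_+^2\,dt\le CK\,d\langle N\rangle .
\]

For the first part, we claim that $\int w^2(e^l\wedge\hat e)^2\prec\int w^2|g^l-\lambda^l|^2$ for shared $l$. Decompose into dyadic levels $e\le\hat e$, as in Lemma \ref{l:good}. Apply Lemma \ref{l:nd} to the first half of each short interval on which $e^l\wedge\hat e$ is of order $e$. On that half, $w$ is at least half its maximum over the interval. It remains to check that $\lambda^l$ is constant on the interval up to $o(eM^{-10})$. There are three cases.

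If $|\xi^l|\ge\hat e$, then $l$ is far and $\lambda^l\prec1/s$. If $|\xi^l|\asymp e$ and $D_l\ge\tau^{-1/6}/2$, then $\lambda^l=O(\tau^{1/6}e)$. In the remaining case $l$ is near, $e\le2r^3$, and $\kappa^l\prec\tau^{-1/3}$. Then $\xi^l$ varies by $\prec\tau^{-1/3}e^2$, and $m-X^l$ varies by $\prec e$. So $\lambda^l$ varies by at most $e^2/\tau$. This proves the claim.

An unshared label contributes at least $cD_l^{-4}dt$ to $d\langle N\rangle$. We have thus proved the first inequality in \eqref{dom}. The second follows from it and \eqref{gamma}. The last assertion follows from the same argument with $\lambda=0$.
\end{proof}

\section{Growth of errors}\label{s:growth}

\subsection{An error survives}
Let $\Pi=(h,\zeta)\in\C^2$. Its martingale part $\mathcal M$ is conformal. By Lemmas \ref{l:eq} and \ref{l:dom}, on any subinterval of $H$ of length at least $\tau$, the total variation of its drift is at most
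\begin{equation}\label{Pi}
CK^2\tau\sup|\Pi|+C\tau^{1/7}\langle\mathcal M\rangle^{1/2},
\end{equation}
where $\langle\mathcal M\rangle$ is the increment over that interval. On $[t_0,t]$, Lemma \ref{l:dom} also gives $V(t)^2\le K^{11}\langle\mathcal M\rangle$. By Lemma \ref{l:qv},
\begin{equation}\label{select}
\sup_{[t_0,t]}|\Pi|\ge\tau V(t)\qquad\text{for }t\ge t_0+\tau .
\end{equation}

We will remove the external drift in \eqref{z} by Girsanov's theorem, starting from a given stopping time. Truncate this drift at size $1$, and call the new measure $Q$. Then $dQ/dP\in[1/2,2]$ w.o.p.\ under both measures. Also w.o.p., $z$ equals the solution of the free equation
\begin{equation}\label{free}
d\hat z=d\widehat W+a\,dt/\bar{\hat z},
\end{equation}
where $\widehat W$ is a $Q$-Brownian motion. The Brownian motions driving $N$ are unchanged. If the change is made at two stations at once, their free processes are conditionally independent.

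Let $y\ge s^{-20}$. We call the station \emph{ready} at a time $t'$ if
\[
y'=|\Pi(t')|\ge\tau y,\qquad|z(t')|\ge\sqrt\tau/K .
\]

\begin{lemma}\label{l:ready}
Let $S\le t'-\tau$ be a stopping time at which $|\Pi|\ge y$. Given $\F_S$, with probability at least $c$, either the station is ready at $t'$ or $\SSS$ occurs.
\end{lemma}

\begin{proof}
Start $\mathcal M$ from $\Pi(S)$, and let $\Sigma=\sup_{[S,t']}|\mathcal M|\ge y$. By Lemma \ref{l:conf}, $|\mathcal M(t')|\ge\Sigma/K$ with probability at least $c$. By \eqref{Pi} and Lemma \ref{l:qv}, $\Pi-\mathcal M\prec\tau^{1/7}\Sigma$. Finally, $|\hat z|$ is a Bessel process of dimension greater than two. So $|z(t')|<\sqrt\tau/K$ has probability $O(K^{-2})$.
\end{proof}

\subsection{The pair comes close}
Suppose that the station is ready at $t'$, and put $\rho=|z(t')|$. For a constant $b\ge1$, consider the following event for \eqref{free}. First, $|\hat z|$ stays in $[\rho/2,2\rho]$ for a time $b\rho^2$. Next, in terms of the time $u=\int|\hat z|^{-2}dt$ counted from then on, it satisfies $|\hat z|\le6\rho e^{-\sqrt a\,u}$ until the time $T$ at which it reaches $r$.

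In the time $u$, $\log|\hat z|$ is a Brownian motion with drift $a$. Changing this drift to $-2\sqrt a$ shows that the event has $Q$-probability at least $cr^{a+2\sqrt a}$. Using an independent uniform variable, we thin the event so that its conditional $Q$-probability is exactly
\[
\varpi=r^{1/10}.
\]
When the thinned event occurs, we say that the station \emph{arrives} at time $T$. In that case:

\smallskip\noindent(a) The weight $w(t)=T+r^2-t$ satisfies $w(t')\in[b,b+C]\rho^2$, with $C$ independent of $b$.

\noindent(b) The fundamental solution $U$ of $\dot\eta=-a\bar\eta/\bar z^2$ satisfies $\|U^{\pm1}\|\le Cr^{-\sqrt a}\le K$ on $[t',T]$, provided $a<10^{-11}$.

\smallskip\noindent
Define $Z=\zeta+aw\bar h$. Take $b=1$ if $|\zeta(t')|\ge2(1+C)a\rho^2|h(t')|$, and $b=4(1+C)$ otherwise. By (a),
\begin{equation}\label{Z0}
|Z(t')|\ge c\big(|\zeta(t')|+w(t')|h(t')|\big)\ge cK^{-2}\tau y'.
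\end{equation}
We also record that \eqref{h}, \eqref{gamma}, and the bound on $\langle N\rangle$ give
\begin{equation}\label{hup}
\sup_{[t',t]}|h|\le2y'+V(t)/\tau .
\end{equation}
In the application, $T+r^2/\tau$ will belong to $H$. We call the station \emph{primed} if it arrives and
\[
\xi_*(T)\ge\tau^2y'\qquad\text{or}\qquad V(T)\ge y'/r .
\]

\begin{lemma}\label{l:primed}
Suppose that the station is ready. Given $\F_{t'}$, with probability at least $c\varpi$, it arrives, and either it is primed or $\SSS$ occurs.
\end{lemma}

\begin{proof}
Work under $Q$. Condition on the whole path of $\widehat W$ and on arrival. Then $w$ is deterministic, and $N$ is still a conformal local martingale. Let
\[
\mathcal M=Z(t')+a\int_{t'}^\cdot w\,d\bar N,\qquad\Sigma=\sup_{[t',T]}|\mathcal M| .
\]
By Lemma \ref{l:conf}, $|\mathcal M(T)|\ge\Sigma/K$ with probability at least $c$. By Lemma \ref{l:qv}, $\int w^2d\langle N\rangle\prec\Sigma^2$. The stochastic integrals against $W^1$ and $W^2$ are estimated by Lemma \ref{l:qv} in the original filtration. This is legitimate because $\varpi$ is a power of $\tau$.

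Let $\xi^*=\sup_{[t',T]}\xi_*$. Note that $|z|^2\prec w$ by Lemma \ref{l:path} (i). Since $w$ decreases, \eqref{h} and \eqref{dom} give $w|h|\prec\Sigma+\tau\xi^*$. In $dZ$ the terms $a\bar h\,dt$ cancel. Hence \eqref{zeta}, \eqref{h}, and \eqref{dom} give
\[
Z-\mathcal M\prec K\tau^{1/2}\xi^*+\tau^{1/7}\Sigma .
\]
Next, $\int|z|v\prec(\int w^{-1})^{1/2}(\int w^2v^2)^{1/2}\prec K^5\Sigma$. Variation of constants in \eqref{eta}, together with (b), gives
\[
\eta-U\eta(t')\prec K^3\tau^{1/2}\xi^*+K^8\tau^{-1/3}\Sigma .
\]
These three estimates imply $\xi^*\prec K|\eta(t')|+K^8\tau^{-1/3}\Sigma$.

If $|\eta(t')|\le\tau^{-2/5}\Sigma$, then $Z-\mathcal M\prec K^2\tau^{1/10}\Sigma$, and so $|Z(T)|\ge\Sigma/(2K)$. Otherwise $|\eta(T)|\ge|\eta(t')|/(2K)\ge\Sigma$. In both cases \eqref{Z0} yields $\xi_*(T)+r^2|h(T)|\ge2\tau^2y'$. By \eqref{hup}, the station is primed.
\end{proof}

\subsection{The pair amplifies the error}
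Suppose that the station has arrived and that $\xi_*(T)\ge\tau^2y'$. Let $j$ be as in \eqref{par}, and let $\theta_{<j}$ be the part of the sum \eqref{sigma} with indices less than $j$. A common rotation of the two noises only rotates the pair. We remove this effect by setting
\[
\alpha=\nabla\theta_{<j}(m(T))\cdot\zeta(T),\qquad\tilde\eta=\eta-\mathrm i\alpha z .
\]
By \eqref{z} and \eqref{eta}, while $|z|\asymp r$,
\begin{equation}\label{teta}
d\tilde\eta=-a\,\frac{\bar{\tilde\eta}}{\bar z^2}\,dt+\frac{(g^1-\mathrm i\alpha)\,dW^1-(g^2-\mathrm i\alpha)\,dW^2}{\sqrt2}+\mathcal E\,dt,
\end{equation}
where $\mathcal E=O\big(K|\eta|+Kr(|\zeta|+|\alpha|+\tau^{-1/3}v)\big)$. For a large constant $C_0$, define
\[
\Gamma=r^{-1/10},\qquad
\ell_0=\max\{|\tilde\eta(T)|,\ C_0c_jr|\zeta(T)|\},\qquad\ell_k=\Gamma^k\ell_0 .
\]
Then $\ell_0\ge r\tau\xi_*(T)\ge r\tau^3y'\ge r\tau^4y$.

Consider a time span of length $O(r^2\log^2\tau)$ after $T$, during which
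\[
|z|\asymp r,\qquad|\tilde\eta|\le\Gamma\ell_k,\qquad V\le r^{-3/2}\ell_k .
\]
By \eqref{zeta} and \eqref{hup}, $|\eta|+|\zeta-\zeta(T)|\le r^{-1/2}\ell_k$ on this span. Hence
\begin{equation}\label{err}
\int|\mathcal E|\,dt\le r^{1/3}\ell_k .
\end{equation}
The drifts of the two particles are $O(1/r)$, so w.o.p.\ they move by at most $r|\log\tau|^3$. Over this distance $\nabla\theta_{<j}$ varies by $o(c_j)$. The terms of $\theta$ with index greater than $j$ have gradient $o(c_j)$. As $|\xi^l|\le r^3$, we obtain, for $l=1,2$,
\begin{equation}\label{noise}
g^l-\mathrm i\alpha=\mathrm ic_j\Big\{\operatorname{Re}\zeta(T)\cos\frac{\operatorname{Re}X^l}r+\operatorname{Im}\zeta(T)\cos\frac{\operatorname{Im}X^l}r\Big\}+o(\ell_k/r).
\end{equation}
In particular, $|g^l-\mathrm i\alpha|\le3\ell_k/(C_0r)$.

We call a primed station \emph{active} if one of the following holds by time $T+r^2$:
\begin{enumerate}
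\item[(1)] $V\ge r^{-1/2}\tau^4y$;
\item[(2)] $\xi_*(T)\ge\tau^2y'$, and $|\tilde\eta|$ has reached $\ell_0$ before $|z|$ leaves $[r/2,2r]$.
\end{enumerate}

\begin{lemma}\label{l:active}
Suppose that the station is primed. Given $\F_T$, with probability at least $c(C_0)$, either it becomes active or $\SSS$ occurs.
\end{lemma}

\begin{proof}
We may assume that $\xi_*(T)\ge\tau^2y'$ and $|\tilde\eta(T)|<\ell_0$. Rescale time by $r^2$, space by $r$, and $\tilde\eta$ by $c_jr|\zeta(T)|$. Let $(n_1,n_2)=\zeta(T)/|\zeta(T)|$, and put $\phi(x)=n_1\cos\operatorname{Re}x+n_2\cos\operatorname{Im}x$. By \eqref{teta}--\eqref{noise}, until (1) or (2) occurs, the rescaled process is within $o(1)$ in probability of the solution of
\begin{gather*}
dx^1=dW^1+\frac{a\,dt}{\overline{x^1-x^2}},\qquad dx^2=dW^2-\frac{a\,dt}{\overline{x^1-x^2}},\\
d\mathsf y=-\frac{2a\,\bar{\mathsf y}\,dt}{(\overline{x^1-x^2})^2}+\frac{\mathrm i}{\sqrt2}\{\phi(x^1)\,dW^1-\phi(x^2)\,dW^2\}.
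\end{gather*}
Here both processes are stopped when $|x^1-x^2|/\sqrt2$ leaves $[1/2,2]$. On this range the coefficients are smooth.

Suppose that $|n_1|\ge1/\sqrt2$; the other case is symmetric. Steer the pair rigidly to a position where $\cos\operatorname{Re}x^1\ne\cos\operatorname{Re}x^2$. Then translate it vertically by $2\pi k$ in a very short time. During this translation the drift terms, including the Stratonovich correction, are as small as we like. So $\mathsf y$ changes in modulus by about
\[
\sqrt2\,\pi k\,|n_1|\,|\cos\operatorname{Re}x^1-\cos\operatorname{Re}x^2| .
\]
This is arbitrarily large. By the support theorem \cite{SV}, $|\mathsf y|$ exceeds $C_0+1$ before time $1$, with the distance of the pair close to its initial value, with positive probability. This probability is lower semicontinuous in the initial data and in $(n_1,n_2)$. These range over a compact set modulo $2\pi$-translations. So it has a positive lower bound.
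\end{proof}

Put $q=4/5$ and $p=9/10$. We now consider many stations at once, and write $V_i$ for the quantity $V$ of the $i$-th station.

\begin{lemma}\label{l:amp}
Let $\beta$ be small and $C_0$ large. Suppose that $n_0\ge s^{1/7}$ stations become active, all at least a time $r^2/\tau$ before $t\in H$. Then $\sum_iV_i(t)^p\ge\tau^{-30}n_0y^p$.
\end{lemma}

\begin{proof}
\emph{Step 1: a subsolution.}
Consider first the free equation \eqref{free} together with $\dot{\tilde\eta}=-a\bar{\tilde\eta}/\bar z^2$. Use the time $u=\int|z|^{-2}dt$, and let $\psi=2(\arg\tilde\eta-\arg z)+\pi$. With independent real Brownian motions $b^1,b^2$,
\[
d\log|z|=a\,du+db^1,\qquad d\log|\tilde\eta|=a\cos\psi\,du,\qquad d\psi=-2a\sin\psi\,du-2\,db^2 .
\]
Let $\Theta(\psi)=1+\frac{qa}2\cos\psi+\frac{q(q-2)a^2}{32}\cos2\psi$. A direct computation gives
\[
2\Theta''-2a\sin\psi\,\Theta'+qa\cos\psi\,\Theta=\frac{q(q+2)}4\,a^2+O(a^3)\ge0.55\,a^2\,\Theta
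\]
for small $a$, since $q(q+2)/4=0.56$. Let $\nu=a/10$, and let $x$ be $\log|z|$ minus its initial value. We have
\[
\big(\tfrac12\partial_x^2+a\partial_x\big)\big(e^{-ax}\cos^2\nu x\big)
=e^{-ax}\big\{\nu^2-\big(\tfrac{a^2}2+2\nu^2\big)\cos^2\nu x\big\}.
\]
Since $a^2/2+3\nu^2<0.55\,a^2$, the process
\[
\mathcal W=\mathcal W_0\cos^2\nu x,\qquad
\mathcal W_0=e^{-\nu^2u}\,(|\tilde\eta|/\ell_k)^q\,\Theta(\psi)\,e^{-ax},
\]
has drift at least $\nu^2\mathcal W_0$.

\emph{Step 2: one stage.}
A station starts stage $k$ when $|\tilde\eta|$ reaches $\ell_k$. We count $u$ and $x$ from that moment. The stage is \emph{lost} if $|x|$ reaches $\pi/(2\nu)$, or $|\tilde\eta|$ falls to $\ell_k/C_1$, or $u$ reaches $\log^2\tau$. It is \emph{won} if, before this, $|\tilde\eta|$ reaches $\ell_{k+1}$ or $V$ reaches $r^{-3/2}\ell_k$. In the first case the station starts stage $k+1$, and in the second case it stops. We use the stages $0\le k<300$, so $|z|\asymp r$ throughout.

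At the start of a stage, $\mathcal W\ge1/2$. Choose $C_1$ so that $\mathcal W\le1/8$ when the stage is lost. When it is won, $\mathcal W\le C\Gamma^q$.

By \eqref{noise}, the noise in \eqref{teta} adds at most $C(a,C_1)C_0^{-1}\mathcal W_0$ in modulus to the drift of $\mathcal W$. Choose $C_0$ so that this is at most $\nu^2\mathcal W_0$. By \eqref{err}, the term $\mathcal E$ and the external drift of $z$ change $\mathcal W$ by $o(1)$ in total.

The martingale part of $\mathcal W$ is driven by the two Brownian motions of its own station. Its quadratic variation is $\prec\Gamma^2$. Thus the martingale parts of different stations are orthogonal. If $n$ stations start stage $k$, their sum is $\prec\Gamma\sqrt n$ by Lemma \ref{l:qv}. For $n\ge\Gamma^3$, it follows that at least $c\Gamma^{-q}n$ of them win the stage.

\emph{Step 3: counting.}
Note that $n_0\Gamma^{-300}\ge\Gamma^4$, so Step 2 applies at each stage below. If half of the active stations satisfy (1), the claim is clear.

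Otherwise, suppose that there is a first stage $k$ at which at least half of the winners stop. At least $cn_0\Gamma^{-q(k+1)}$ stations then have $V\ge\Gamma^kr^{-1/2}\tau^4y$. Since $p>q$,
\[
\sum_iV_i^p\ge c\,n_0\,r^{0.08-0.45}\,\tau^4y^p\ge\tau^{-30}n_0y^p .
\]
If there is no such stage, at least $cn_0\Gamma^{-300q}$ stations reach $\ell_{300}$. By \eqref{teta}--\eqref{noise}, each of them has $|\eta|\ge\ell_{300}/4$ during the preceding time $\tau r^2$. So it has $V\ge\tau r\ell_{300}$, and
\[
\sum_iV_i^p\ge c\,n_0\,\Gamma^{30}(r^2\tau^5y)^p\ge\tau^{-30}n_0y^p .\qedhere
\]
\end{proof}

\subsection{Iteration}
For an interval $I$, let
\begin{equation}\label{V0}
\mathsf V_\tau(I)^2=\int_I\sum_{l\in\mathbb N}(e^l)^2(1+|X^l|)^{-4}\,dt .
\end{equation}

\begin{proposition}\label{p:growth}
W.o.p.\ on the event that $t_0$ is good,
\[
P\big(\SSS\cup\{\mathsf V_\tau([t_0,t_0+\tau])<s^{-6}\}\,\big|\,\F_{t_0}\big)\ge K^{-1}.
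\]
\end{proposition}

\begin{proof}
All probabilities in this proof are conditional on $\F_{t_0}$. By Markov's inequality, the w.o.p.\ statements remain valid conditionally, outside an event of probability $O(\tau^A)$ for every $A$. Suppose that the asserted inequality fails.

Divide the plane into squares of side $\tau^{-2}$. By Lemma \ref{l:stations}, we can choose one station in each square contained in $B(0,s)$. Their number lies between $s^2\tau^5$ and $s^2$. Let $\VV(t)=\sum_iV_i(t)^p$, so that $\VV\le s^2$. Let $k_*=12\cdot10^5$, and for $0\le k\le k_*$ set
\[
T_k=t_0+\tau K^{k/k_*},\qquad G_k=\{\VV(T_k)\ge s^{-9}\tau^{-k}\}.
\]
Changing the center of the weights within $B(0,s)$ changes $V$ by a factor at most $Cs^2$. This has two consequences. First, $P(G_0)\ge1/2$. Second, for every $i$,
\begin{equation}\label{spread}
V_i^p\le Cs^{2p-2}\tau^{-5}\,\VV=Cs^{-1/5}\tau^{-5}\,\VV .
\end{equation}
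We show by induction that each $P(G_k)$ is at least a negative power of $|\log\tau|$. This is a contradiction, because $\VV(T_{k_*})\ge s^3$ on $G_{k_*}$.

On $G_k$, sort the stations by the dyadic size of $V_i(T_k)$. By \eqref{spread}, there are dyadic numbers $n\ge s^{1/6}$ and $y\ge s^{-20}$ such that at least $n$ stations have $V_i(T_k)\ge y/\tau$, and
\[
ny^p\ge s^{-9}\tau^{1-k}.
\]
There are $O(\log^2\tau)$ possible values of $(n,y)$. Fix one for which the corresponding event $G$ has $P(G)\ge cP(G_k)/\log^2\tau$.

Select, up to time $T_k$, the first $n$ stations at which $|\Pi|$ reaches $y$. The selection times are stopping times. By \eqref{select}, exactly $n$ stations are selected on $G\setminus\SSS$. Apply Lemmas \ref{l:ready}, \ref{l:primed}, and \ref{l:active} to each selected station, with $t'=T_k+\tau$. Since $|z(t')|^2\prec t'-t_0$, property (a) shows that all arrivals and all stages end before $T_{k+1}$.

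Let $\mathcal A$ be the number of stations that arrive, and let $\mathcal N\le\mathcal A$ be the number that become active. The conditional independence of two free processes gives $E[\mathcal A^2]\le C(\varpi n)^2$. The three lemmas and the Cauchy--Schwarz inequality give
\[
E[\mathcal N]\ge\varpi n\,\{cP(G)-CP(\SSS)^{1/2}\}.
\]
Here $P(\SSS)\le K^{-1}$, which is much smaller than $P(G)^2$. By the Cauchy--Schwarz inequality again,
\[
P(\mathcal N\ge\tau\varpi n)\ge cP(G)^2 .
\]
On this event $\mathcal N\ge\tau^{12}n\ge s^{1/7}$. Outside $\SSS$, Lemma \ref{l:amp} then yields $\VV(T_{k+1})\ge\tau^{-18}ny^p$. Hence $G_{k+1}$ occurs, and the induction is complete.
\end{proof}

\section{The cascade from infinity: Proof of Theorem \ref{main}}\label{s:proof}

We now let $\tau$ vary, and write $s(\tau)$ for the number $s$ in \eqref{par}. For a given coupling, consider the statement

\smallskip\noindent$(\mathbf H_\tau)$\quad
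$P\big(\mathsf V_\tau(I)<s(\tau)^{-6}\big)\le\tau^2$ for every interval $I\subset[0,1]$ of length $\tau$.

\begin{lemma}\label{l:ind}
There is a $\tau_0>0$, independent of $R_0$, such that the following hold for $\tau\le\tau_0$.

\noindent{\rm(i)} If $R_0=4s(\tau)$, then $(\mathbf H_\tau)$ holds.

\noindent{\rm(ii)} If $R_0\ge4s(\tau)$, then $(\mathbf H_\tau)$ implies $(\mathbf H_{\sqrt\tau})$.
\end{lemma}

\begin{proof}
(i) By Lemmas \ref{l:stations} and \ref{l:path}, w.o.p.\ some particle with an unshared label stays in $B(0,8s)$ up to time $1$. It contributes at least $c\tau^{5/3}s^{-4}$ to \eqref{V0}.

(ii) Let $I'$ have length $\sqrt\tau$. By Lemma \ref{l:good}, w.o.p.\ we can choose successively $\tau^{-1/7}$ good times whose intervals $H$ are disjoint and lie in $I'$. These are stopping times with values in $\tau\mathbb Z$. By Proposition \ref{p:growth}, w.o.p.\ the event in that proposition occurs for at least one of them.

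By $(\mathbf H_\tau)$, the probability that $\mathsf V_\tau([t_0,t_0+\tau])<s^{-6}$ for some grid interval in $I'$ is at most $\tau^{3/2}$. Hence, with probability at least $1-\tau$, some near label has $|\xi^l|\ge r^3$ at some time in $I'$. By Lemma \ref{l:path} (i), it has $|\xi^l|\ge r^3/2$ for a time $r^7$. Therefore
\[
\mathsf V_{\sqrt\tau}(I')^2\ge cr^{13}s^{-4}\ge s^{-6}=s(\sqrt\tau)^{-12}.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Fix $\tau\le\tau_0\wedge t$. Let $P_n$ be the law of the coupling with $R_0=4s(\tau^{2^n})$. By Lemma \ref{l:ind}, $(\mathbf H_\tau)$ holds under $P_n$ for every $n$.

Let $P_\infty$ be the law of two copies of $\X$ that are conditionally independent given $(\X_0,\B)$. The $\sigma$-fields defining $P_n$ increase to the one generated by $(\X_0,\B)$. By the martingale convergence theorem,
\[
E_n[f(\X)g(\Y)]\to E_\infty[f(\X)g(\Y)]
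\]
for bounded measurable $f$ and $g$. Thus $P_n\to P_\infty$ weakly on the product path space.

Let $\mathsf U_k=\sum_{l\le k}\int_0^\tau(|\xi^l|\wedge\tau^{1/3})^2(1+|X^l|)^{-4}dt$. This is a continuous function of the paths. The labels $l\le k$ are shared with probability tending to one as $n\to\infty$. When they are shared,
\[
\mathsf V_\tau([0,\tau])^2\le\mathsf U_k+\mathsf R_k,\qquad
\mathsf R_k=\sum_{l>k}\int_0^\tau(1+|X^l|)^{-4}\,dt .
\]
The law of $\mathsf R_k$ does not depend on $n$, and $E[\mathsf R_k]\to0$ by (F1). Hence
\[
P_\infty(\X=\Y\text{ on }[0,t])
\le\liminf_{n\to\infty}P_n\big(\mathsf U_k<\tfrac12s^{-12}\big)
\le\tau^2+P\big(\mathsf R_k\ge\tfrac12s^{-12}\big).
\]
Let $k\to\infty$ and then $\tau\to0$. We conclude that the left-hand side is zero. It equals the expected sum of the squared masses of the atoms of the conditional law of $\X|_{[0,t]}$ given $(\X_0,\B)$. Thus this law almost surely has no atoms. \qed

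\section{Appendix: two facts on martingales}

\begin{lemma}\label{l:qv}
Let $\mathcal M$ be a continuous local martingale in a fixed finite dimension, and let $A>0$. Up to the time at which $\langle\mathcal M\rangle$ reaches $\tau^{-A}$, and uniformly over intervals $I$,
\[
\operatorname{osc}_I\mathcal M\prec\langle\mathcal M\rangle_I^{1/2},\qquad
\langle\mathcal M\rangle_I^{1/2}\prec\operatorname{osc}_I\mathcal M ,
\]
up to negligible terms. Here $\langle\mathcal M\rangle_I$ is the increment over $I$.
\end{lemma}

\begin{proof}
Each real component is a time-changed Brownian motion. Apply the Gaussian tail bound and the small ball bound to the intervals of a polynomially fine grid.
\end{proof}

A $\C^d$-valued continuous local martingale is \emph{conformal} if the complex bilinear brackets of all pairs of its components vanish. Sums of integrals of complex coefficients against independent complex Brownian motions are conformal, and so are their complex conjugates.

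\begin{lemma}\label{l:conf}
Let $\mathcal M$ be conformal, with $\mathcal M_0\ne0$, and let $A>0$. With probability at least $c(A)>0$,
\[
|\mathcal M_t|\ge K^{-1}\sup_{t'\le t}|\mathcal M_{t'}|
\]
for all $t$ up to the time at which $|\mathcal M|$ reaches $\tau^{-A}|\mathcal M_0|$.
\end{lemma}

\begin{proof}
The function $\log|\cdot|$ is plurisubharmonic, so $\log|\mathcal M|$ is a local submartingale while $\mathcal M\neq0$. Started from modulus $\rho$, the process therefore reaches $\rho K^{-1/2}$ before $\rho K^{1/2}$ with probability at most $1/2$. Apply this at the successive levels $\rho=K^{i/2}|\mathcal M_0|$. There are at most $2000A+1$ of them. With probability at least $2^{-2000A-1}$, none of these descents occurs.
\end{proof}

In both applications of Lemma \ref{l:conf}, $|\mathcal M_0|\ge s^{-21}$ and $\sup|\mathcal M|\le1/\tau$ w.o.p. So a fixed $A$ suffices.

\end{document}
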